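\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\del{\partial}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\eps{\epsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\Acal{\mathcal A}
\newcommand\Xcal{\mathcal X}
\newcommand\Zcal{\mathcal Z}
\newcommand\Kcal{\mathcal K}
\newcommand\Tcal{\mathcal T}
\newcommand\Hcal{\mathcal H}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf\Large The Sharp Mass Threshold for Decay of Small-Amplitude Solutions to the Klein-Gordon-Zakharov Model in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Klein-Gordon-Zakharov equations in $\RR^{1+2}$ with data that are not small in $L^2$. Consider smooth data localised at an arbitrary scale $R\geq1$, with an electric field of small amplitude. We prove global existence, sharp pointwise decay and bounded top-order energy, uniformly in $R$, when $\|E_0\|_{L^2}^2+\|E_1\|_{L^2}^2\leq M<2\|Q\|_{L^2}^2$. Here $Q$ is the ground state of the cubic Schr\"odinger equation, and the constant $2\|Q\|_{L^2}^2$ is optimal. For a profile of any size, such estimates hold as $R\to\infty$ if and only if an associated Schr\"odinger solution scatters. We also show that these decaying solutions are stable, and we find their asymptotics with the optimal remainder for the ion density.
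\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background and motivations}

The Klein-Gordon-Zakharov equations couple a Langmuir wave $E$ to an ion sound wave $n$. In $\RR^{1+3}$, small global solutions were constructed by Ozawa, Tsutaya and Tsutsumi \cite{OTT}. In $\RR^{1+2}$ the first decay theorem is due to Dong \cite{Dong}. He considered small data supported in the unit ball, with ion data of Laplacian form, and proved
$$
|E|\lesssim t^{-1},\qquad |n|\lesssim t^{-1/2}(t-r)^{-1/2},
$$
allowing the top-order energies to grow like a small power of time. The restrictions on the data were relaxed by Duan and Ma \cite{DuanMa}, Dong and Ma \cite{DongMa} and Cheng \cite{Cheng}; see also Ma \cite{Ma}. The work closest to ours is that of Dong, Guo and Li \cite{DGL}. For small localised data with no structural condition, they obtained the same decay together with uniform energy bounds. They also showed that $E$ scatters linearly if $\del_tn$ has mean zero, and needs a phase correction otherwise.

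In all these results $E$ is small in a weighted Sobolev space, and in particular in $L^2$. A large data theory exists in three dimensions, for radial data and unequal speeds, by Guo, Nakanishi and Wang \cite{GNW}. We know of no decay theorem in two dimensions for electric fields that are large in $L^2$.

Long Langmuir waves are described for a finite time by the focusing cubic Schr\"odinger equation, see Masmoudi and Nakanishi \cite{MN}. For a single Klein-Gordon equation, this approximation was linked to scattering by Nakanishi \cite{Nakanishi} and by Killip, Stovall and Visan \cite{KSV}. One may therefore expect that the true restriction on the $L^2$ size of $E$ comes from the Schr\"odinger ground state. We prove that this is the case.

\paragraph{Model problem and main difficulties}

With $\Box=-\del_t^2+\Delta$, the equations for $E:\RR^{1+2}\to\RR^2$ and $n:\RR^{1+2}\to\RR$ are
\begin{equation}\label{eq:KGZ}
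-\Box E+E=-nE,\qquad -\Box n=\Delta|E|^2 .
\end{equation}
We work on $t\geq0$ and write $r=|x|$ and $\|\cdot\|=\|\cdot\|_{L^2(\RR^2)}$. The values $(E_0,E_1,n_0,n_1)$ of $(E,\del_tE,n,\del_tn)$ at $t=0$ are described by a scale $R\geq1$ and a profile $p=(e_0,e_1,\nu_0,\nu_1)$:
\begin{equation}\label{eq:data}
(E_0,E_1,n_0,n_1)(x)=\big(R^{-1}e_0,\ R^{-1}e_1,\ R^{-2}\nu_0,\ R^{-3}\nu_1\big)(x/R).
\end{equation}
Profiles are measured in the norm
$$
\|p\|_{\Xcal^N}=\|\la x\ra^{N+2}e_0\|_{H^{N+1}}+\|\la x\ra^{N+2}(e_1,\nu_0)\|_{H^N}+\|\la x\ra^{N+2}\nu_1\|_{H^{N-1}} .
$$
We call $\|E_0\|^2+\|E_1\|^2$ the mass of the data. It does not depend on $R$.

Even for small data, the $L^2$ norms of both nonlinearities in \eqref{eq:KGZ} decay only like $t^{-1}$. A mass of order one brings two more difficulties. First, $E$ has size $R^{-1}$ during a time $R^2$, so the usual energy estimates lose a factor $e^{CR}$. Nonlinear effects on this interval really are of order one. Second, the borderline terms now have large coefficients, so we cannot afford to let the energy grow like a small power of $t$.

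\paragraph{Main theorems}

Let $L_a=x_a\del_t+t\del_a$ and $\Omega=x_1\del_2-x_2\del_1$. We denote by $Z^I$ a product, in any order, of $|I|$ vector fields from the list
\begin{equation}\label{eq:Z}
\del_t,\quad R\del_1,\quad R\del_2,\quad \Omega,\quad R^{-1}L_1,\quad R^{-1}L_2 .
\end{equation}
We call a solution \emph{dispersive} if it is global and $\sup_{t\geq0}\Acal(t)<\infty$, where
$$
\Acal(t)=\sum_{|I|\leq N-3}\Big(\|Z^IE(t)\|+\Big\|\frac{R^2+t+r}{R}\,Z^IE(t)\Big\|_{L^\infty}\Big).
$$
This property does not depend on which $R$ is used to describe the data. Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ in $\RR^2$.

\begin{theorem}\label{thm:1}
Let $N\geq12$ be an integer, $K>0$ and $0<M<2\|Q\|^2$. There exist $\eps,C>0$ with the following property. Suppose that $R\geq1$, $\|p\|_{\Xcal^N}\leq K$, and
\begin{equation}\label{eq:hyp}
\|E_0\|^2+\|E_1\|^2\leq M,\qquad \|E_0\|_{L^\infty}+\|E_1\|_{L^\infty}\leq\eps .
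\end{equation}
Then the solution of \eqref{eq:KGZ}--\eqref{eq:data} is global and dispersive, and it satisfies
\begin{equation}\label{eq:decay}
|E|\leq\frac{CR}{R^2+t+r},\qquad
|n|\leq\frac{C}{(R^2+t+r)^{1/2}(R^2+|t-r|)^{1/2}},
\end{equation}
\begin{equation}\label{eq:energy}
\sum_{|I|\leq N}\big(\|Z^IE\|+\|\del Z^IE\|\big)+R\sum_{1\leq|I|\leq N}\|Z^In\|\leq C .
\end{equation}
\end{theorem}

The data of \cite[Theorem 1.1]{Dong} are covered by the case $R=1$, at the same regularity (our $N$ is the $N+1$ of that paper). For large $R$ the second condition in \eqref{eq:hyp} is automatic, so every profile of mass below $2\|Q\|^2$ is allowed. None of the hypotheses can be dropped.

\begin{proposition}\label{prop:sharp}
Theorem \ref{thm:1} is false for $M=2\|Q\|^2$. Moreover, for all $M,\eps>0$ there are $C_c^\infty$ data that satisfy \eqref{eq:hyp} and whose solution is not dispersive. Thus a condition on the amplitude is needed for every $M$, and $\eps$ must depend on $K$.
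\end{proposition}

Above the threshold, the outcome is decided by the $\CC^2$-valued Schr\"odinger equation in the variables $z=t/R^2$, $y=x/R$:
\begin{equation}\label{eq:NLS}
2i\del_zu+\Delta_yu+|u|^2u=0,\qquad u(0)=(e_0+ie_1)/\sqrt2 .
\end{equation}
We say that $u$ \emph{scatters} if it exists for all $z\geq0$ and lies in $L^4([0,\infty)\times\RR^2)$.

\begin{theorem}\label{thm:2}
Let $N\geq12$.

\emph{(i)} Fix $p\in\Xcal^N$ of any size. The solutions of \eqref{eq:KGZ}--\eqref{eq:data} are dispersive for all large $R$, with $\sup_t\Acal$ bounded independently of $R$, if and only if $u$ scatters. In that case \eqref{eq:decay} and \eqref{eq:energy} hold uniformly for large $R$, and
$$
\lim_{R\to\infty}\ \sup_{t\geq0,\,x\in\RR^2}\big|RE(t,x)-\sqrt2\re\big(e^{-it}u(t/R^2,x/R)\big)\big|=0 .
$$

\emph{(ii)} The data of dispersive solutions form an open subset of $\Xcal^N$.
\end{theorem}

For any $f\in C_c^\infty$, the solution with $u(0)=e^{ib|y|^2/2}f$ scatters once $b$ is large, by local existence and the pseudo-conformal transformation \cite{CW}. Hence there are open sets of dispersive data with arbitrarily large mass.

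\begin{theorem}\label{thm:3}
Let $N\geq12$ and $R=1$, and let $(E,n)$ be a dispersive solution with data in $\Xcal^N$. Put $s=\sqrt{t^2-r^2}$ and $\kappa=\frac1{2\pi}\int n_1\,dx$. There is a bounded $\CC^2$-valued function $a$ such that, uniformly in $t-r\geq1$,
\begin{align}
n&=\frac\kappa s+O\big(t^{-1/2}(t-r)^{-3/2}\big),\label{eq:asn}\\
E&=\frac1t\re\Big(a(x/t)\,e^{i(s+\frac\kappa2\log s)}\Big)+O\Big(\frac1{ts}\Big).\label{eq:asE}
\end{align}
Moreover, the natural energies of $Z^IE$ $(|I|\leq N)$ and of $Z^In$ $(|I|\leq N-1)$ on the hyperboloids $\Hcal_{\bar s}=\{(t+2)^2=\bar s^2+r^2\}$ are bounded uniformly in $\bar s\geq2$.
\end{theorem}

These are the hyperboloids of \cite{Dong}, where the initial time is $2$. The data of that paper have $\kappa=0$, so for them the factor $(t-r)^{-1/2}$ improves to $(t-r)^{-3/2}$. The remainder in \eqref{eq:asn} is optimal, as free waves with $\int n_0\neq0$ show.

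Our constants come from a compactness argument and are not explicit, and our weights on the ion data are heavier than those of \cite{DGL}. Data with amplitude of order one are covered only by Theorems \ref{thm:2}(ii) and \ref{thm:3}.

Several tools are borrowed. The splitting of $n$ in \eqref{eq:split} follows \cite{Katayama,DGL}, and treating $n$ as a perturbation of the mass term is an idea of \cite{DGL}. We use Alinhac's ghost weight \cite{Alinhac}, and the extra decay of Klein-Gordon fields and of Hessians of waves \cite{Klainerman,Ma,DongMa}. The main new estimate is Proposition \ref{prop:wave}. It rests on a normal form in the sense of Shatah \cite{Shatah} (compare \cite{OTT}), which we write using only convolution along lines. It loses no derivative on the rougher factor and allows a \emph{positive} power of $|t-r|$ as a weight. With the fields \eqref{eq:Z}, this makes every error term integrable in time, uniformly in $R$ and without smallness.

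\subsection*{Outline}

Section \ref{sec:pre} contains notation and pointwise facts. Section \ref{sec:EE} contains the energy estimates and Sobolev-type inequalities. Theorems \ref{thm:1} and \ref{thm:2} are proved in Section \ref{sec:BA}, Theorem \ref{thm:3} in Section \ref{sec:as}, and Proposition \ref{prop:sharp} in the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

Implicit constants never depend on $R$ or on time. We fix $\delta=1/100$ and use the weights
$$
\tau=1+\frac t{R^2},\qquad \sigma=1+\frac{t+r}{R^2},\qquad \mu=1+\frac{|t-r|}{R^2},
$$
which satisfy $1\leq\tau,\mu\leq\sigma$. We write $\del$ for spacetime derivatives, $\nabla$ for spatial ones, and
$$
|f|_k=\sum_{|I|\leq k}|Z^If|,\qquad |f|_k'=\sum_{1\leq|I|\leq k}|Z^If|,\qquad [f]_k=|f|_k+\sum_{|I|\leq k}|\del Z^If| .
$$
Note that $[f]_k\lesssim|f|_{k+1}$. We set $F=-nE$ and split
\begin{equation}\label{eq:split}
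n=n_L+\Delta h,\qquad -\Box h=|E|^2,\qquad (h,\del_th)(0)=0,
\end{equation}
where $n_L$ is the free wave with data $(n_0,n_1)$. The quantities to be estimated are
$$
X_k(t)=\|[E]_k\|,\qquad W_k=\sum_{|I|\leq k}|\del\del Z^Ih|,\qquad Y_k(t)=R\|\mu^{1/4}W_k\| .
$$

The system \eqref{eq:KGZ} is semilinear and loses no derivatives in $\Xcal^N$. By the standard energy method it is locally well posed in $\Xcal^N$ and in $\Xcal^{N-1}$, and a solution continues as long as $X_N$ stays bounded. In the variable $y=x/R$ we have $R^{-1}L_a=y_a\del_t+R^{-2}t\,\del_{y_a}$. Eliminating time derivatives through the equations, we find for $\|p\|_{\Xcal^N}\leq K$ that
\begin{equation}\label{eq:init}
X_N(0)+Y_N(0)+\Acal(0)\leq C(K).
\end{equation}

\subsection{Estimates for commutators and second derivatives}

Each $Z$ commutes with $\Box$, and $[\del_\alpha,Z]$ is a combination of the $\del_\beta$ with bounded constant coefficients. In particular $|\Delta h|_k\lesssim W_k$.

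\begin{lemma}
If $-\Box v+v=f$, then
\begin{align}
|v|&\lesssim(\mu/\sigma)[v]_1+|f|,\label{eq:extra}\\
\big|v+(1-r^2/t^2)\del_t^2v\big|&\lesssim(R/t)[v]_1+|f|\qquad(r\leq t),\label{eq:odet}\\
\big|v-(1-t^2/r^2)\del_r^2v\big|&\lesssim(R/r)[v]_1+|f|\qquad(r\geq t).\label{eq:oder}
\end{align}
Furthermore,
\begin{equation}\label{eq:hess}
R\mu|\nabla W_k|+|\Omega W_k|\lesssim W_{k+1}+\sigma|E|_{k+1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $D=\sum_a|L_a\del v|+|\Omega\del v|$, so that $D\lesssim R[v]_1$. With $x_0=-t$ we have $x_\alpha\del_\beta\del v=x_\beta\del_\alpha\del v+O(D)$. Using this twice gives
\begin{equation}\label{eq:alg}
(r^2-t^2)\,\del_\alpha\del_\beta v=x_\alpha x_\beta\,\Box v+O\big((t+r)D\big).
\end{equation}
Insert $\Box v=v-f$. The $tt$ component gives \eqref{eq:odet}, and the $rr$ component gives \eqref{eq:oder}. These two imply \eqref{eq:extra} for $\sigma\geq2$, and \eqref{eq:extra} is trivial for $\sigma\leq2$.

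Next apply \eqref{eq:alg} to $v=\del_aZ^Ih$ with $|I|\leq k$. Then $D\lesssim RW_{k+1}$ and $|\Box v|\lesssim R^{-1}|E|_{k+1}^2$, so
$$
R^{-1}|t-r|\,|\nabla W_k|\lesssim W_{k+1}+\sigma|E|_{k+1}^2 .
$$
Also $R|\nabla W_k|+|\Omega W_k|\lesssim W_{k+1}$, and \eqref{eq:hess} follows.
\end{proof}

\subsection{Estimates for free waves}

Let $\mathcal R$ be the Fourier multiplier $e^{i\arg\xi}$. For a family $b=(b_\theta)_{\theta\in\RR/2\pi\mathbb Z}$ of functions of $x$, define $\Tcal b$ by $\widehat{\Tcal b}(\xi)=\widehat{b_\theta}(\xi)\big|_{\theta=\arg\xi}$.

\begin{lemma}\label{lem:weight}
For $0\leq t'\leq t$ and $k\in\mathbb Z$,
\begin{align}
\|\mu(t)^{1/4}e^{\pm i(t-t')|\nabla|}f\|&\lesssim\|\sigma(t')^{1/4}f\|,\label{eq:w1}\\
\|\sigma^{1/4}\mathcal R^kf\|&\lesssim\la k\ra^{1/4}\|\sigma^{1/4}f\|,\label{eq:w2}\\
\|\sigma^{1/4}\Tcal b\|&\lesssim\sup_\theta\big(\|\sigma^{1/4}b_\theta\|+\|\sigma^{1/4}\del_\theta b_\theta\|\big).\label{eq:w3}
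\end{align}
\end{lemma}

\begin{proof}
Since $\mu(t)\leq\tau(t')+R^{-2}|t-t'-r|$, estimate \eqref{eq:w1} reduces to
$$
\big\||t-r|^{1/4}e^{\pm it|\nabla|}f\big\|\lesssim\|r^{1/4}f\| .
$$
Off the light cone, the kernel of $e^{\pm it|\nabla|}$ has modulus $ct|t^2-r^2|^{-3/2}\lesssim(t+r)^{-1/2}|t-r|^{-3/2}$. Let $f_j$ be the part of $f$ in $2^j\leq r<2^{j+1}$, and let $U_l=\{2^l\leq|t-r|<2^{l+1}\}$, for $j,l\in\mathbb Z$. The area of $U_l$ is $O((t+2^l)2^l)$. For $l\geq j+4$ the kernel bound gives
$$
\|e^{\pm it|\nabla|}f_j\|_{L^2(U_l)}\lesssim2^{-l}\|f_j\|_{L^1}\lesssim2^{j-l}\|f_j\| .
$$
For other $l$ we use unitarity. Schur's test for the matrix $2^{(l-j)/4}\min(1,2^{j-l})$ proves \eqref{eq:w1}.

As $\sigma^{1/4}\simeq\tau^{1/4}+R^{-1/2}r^{1/4}$, for \eqref{eq:w2} we must bound multiplication by $m=e^{ik\arg\xi}$ on $\dot H^{1/4}$. From $|m(\xi)-m(\eta)|\lesssim\min(1,|k||\xi-\eta|/|\xi|)$ we get
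$$
\int\frac{|m(\xi)-m(\eta)|^2}{|\xi-\eta|^{5/2}}\,d\eta\lesssim\frac{|k|^{1/2}}{|\xi|^{1/2}} .
$$
The double integral formula for the $\dot H^{1/4}$ norm and Hardy's inequality now give \eqref{eq:w2}.

Finally, if $b_\theta=\sum_ke^{ik\theta}b^{(k)}$, then $\Tcal b=\sum_k\mathcal R^kb^{(k)}$. So \eqref{eq:w3} follows from \eqref{eq:w2}, Cauchy-Schwarz and Parseval, because $\sum_k\la k\ra^{-3/2}<\infty$.
\end{proof}

Let $\mathsf Wg$ be the free wave with data $(0,g)$. If $|\nabla^kg|\lesssim\la x\ra^{-6}$ for $k\leq3$, then
\begin{equation}\label{eq:poisson}
\begin{aligned}
|\del^k\mathsf Wg|&\lesssim\la t+r\ra^{-1/2}\la t-r\ra^{-1/2-k}&&(k=0,1),\\
\Big|\mathsf Wg-\frac{\int g\,dx}{2\pi\sqrt{t^2-r^2}}\Big|&\lesssim t^{-1/2}(t-r)^{-3/2}&&(t-r\geq1).
\end{aligned}
\end{equation}
For $g$ supported in the unit disc these are classical consequences of Poisson's formula, see \cite[Section 6.2]{Hormander}. The general case follows by a partition of unity, since moving the disc to $x_0$ costs a factor $\la x_0\ra^2$.

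\begin{lemma}\label{lem:free}
If $\|p\|_{\Xcal^N}\leq K$, then, with constants depending on $K$,
$$
|n_L|\lesssim R^{-2}\la(t+r)/R\ra^{-1/2}\mu^{-1/2}\lesssim R^{-2}(\sigma\mu)^{-1/2},
$$
$$
|n_L|'_{N-6}\lesssim R^{-2}\sigma^{-1/2}\mu^{-3/2},\qquad R\big\|\mu^{1/4}|n_L|'_N\big\|\lesssim1 .
$$
\end{lemma}

\begin{proof}
We have $n_L=R^{-2}\nu(t/R,x/R)$, where $\nu$ is the free wave with data $(\nu_0,\nu_1)$. In these variables each $Z$ is $\Gamma$ or $R^{-1}\Gamma$, with $\Gamma\in\{\del_\alpha,\Omega,L_a\}$. Also $\sigma\lesssim\la(t+r)/R\ra$ and $\mu\lesssim\la(t-r)/R\ra$. So we may take $R=1$, and the first bound follows from \eqref{eq:poisson}.

If $\psi$ is a free wave, then $\del_t\Gamma\psi(0)=\dv V$ with $|V|\lesssim\la x\ra|\del\psi(0)|$. Indeed, one takes $V=x_a\nabla\psi$ for $L_a$, $V=\nabla\psi$ for $\del_t$, and $V=(-x_2,x_1)\del_t\psi$ for $\Omega$, while the case of $\del_a$ is clear. Hence
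$$
\Gamma\psi=\del_t\mathsf W\big(\Gamma\psi(0)\big)+\dv\mathsf WV .
$$
Apply this with $\psi=\Gamma^J\nu$. For $|J|\leq N-7$ use \eqref{eq:poisson}, and for $|J|\leq N-1$ use \eqref{eq:w1} and \eqref{eq:w2}.
\end{proof}

\section{Energy estimates}\label{sec:EE}

\subsection{Weighted energy estimates}

\paragraph{Energy estimates I}

The first estimate concerns a wave driven by the product of two Klein-Gordon fields. Its time integral involves the sources of these fields, so it is cubic when applied to \eqref{eq:KGZ}. We write $\|f\|_*=\|\sigma^{1/4}f\|_{L^\infty}$.

\begin{proposition}\label{prop:wave}
Let the real functions $f,g,\phi$ solve
$$
-\Box f+f=F_1,\qquad-\Box g+g=F_2,\qquad-\Box\phi=fg .
$$
Then
\begin{align*}
\|\mu^{1/4}\nabla\del\phi(t)\|\lesssim{}&\|\mu^{1/4}\nabla\del\phi(0)\|+\sum_{t'\in\{0,t\}}\|\del^{\leq1}f(t')\|\,\|\del^{\leq3}g(t')\|_*
+\int_0^t\|F_1\|\,\|\del^{\leq2}g\|_*\,dt'\\
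&+\int_0^t\min\Big\{\|\del^{\leq1}f\|\,\|\del^{\leq2}F_2\|_*,\ \|\del^{\leq1}f\|_*\|\del^{\leq2}F_2\|\Big\}\,dt' .
\end{align*}
\end{proposition}

\begin{proof}
Let $\omega=(\cos\theta,\sin\theta)$ and $\del_\omega=\omega\cdot\nabla$. The operator $\Kcal=(1-\del_{\omega^\perp}^2)^{-1}$ is given by
$$
\Kcal g(x)=\frac12\int_\RR e^{-|\lambda|}g(x+\lambda\omega^\perp)\,d\lambda .
$$
It is bounded for $\|\cdot\|$ and for $\|\cdot\|_*$. The same holds for $\del_\theta\Kcal$ at the cost of one derivative. Put
$$
g_\theta=-(\del_t-\del_\omega)\Kcal g,\qquad F_\theta=-(\del_t-\del_\omega)\Kcal F_2 .
$$
Since $-\Box+1=\del_t^2-\del_\omega^2+\Kcal^{-1}$, we have
$$
(\del_t+\del_\omega)g_\theta=g-\Kcal F_2,\qquad(-\Box+1)g_\theta=F_\theta .
$$
For $\xi=|\xi|\omega$ and $\chi=e^{i(t|\xi|-x\cdot\xi)}$, it follows that
$$
(-\Box+1)(\chi g_\theta)=\chi\big(F_\theta+2i|\xi|(g-\Kcal F_2)\big).
$$
Apply Green's identity to $f$ and $\chi g_\theta$, and use $i|\xi|\int\chi\psi\,dx=\int\chi\,\del_\omega\psi\,dx$. The result is
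\begin{equation}\label{eq:NF}
2i|\xi|\int\chi fg\,dx=\frac d{dt}\int\chi\,b_\theta\,dx+\int\chi\,c_\theta\,dx,
\end{equation}
where
$$
b_\theta=f\del_tg_\theta-g_\theta\del_tf+\del_\omega(fg_\theta),\qquad
c_\theta=F_1g_\theta-fF_\theta+2\del_\omega(f\Kcal F_2).
$$

The function $\Phi=|\nabla|(|\nabla|+i\del_t)\phi$ satisfies $\del_t(e^{it|\xi|}\widehat\Phi)=i|\xi|\int\chi fg\,dx$. By \eqref{eq:NF},
$$
2\Phi(t)=\Tcal b(t)+e^{-it|\nabla|}\big(2\Phi(0)-\Tcal b(0)\big)+\int_0^te^{-i(t-t')|\nabla|}\Tcal c(t')\,dt' .
$$
We estimate the right side by \eqref{eq:w1} and \eqref{eq:w3}. The terms of $b_\theta$ and $\del_\theta b_\theta$ contain at most one derivative of $f$ and three of $g$. The terms of $c_\theta$ and $\del_\theta c_\theta$ contain either $F_1$ and at most two derivatives of $g$, or at most one derivative of $f$ and two of $F_2$. H\"older's inequality gives the stated bound for $\|\mu^{1/4}\Phi\|$.

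By \eqref{eq:w2}, the same bound holds after applying Riesz transforms to the formula for $\Phi$. Since $\Phi$ has real part $-\Delta\phi$ and imaginary part $|\nabla|\del_t\phi$, this controls $\nabla\del\phi$.
\end{proof}

\paragraph{Energy estimates II}

For the Klein-Gordon component we put the potential into the energy, and absorb its time derivative with a ghost weight.

\begin{proposition}\label{prop:ghost}
Suppose that $-\Box v+(1+n)v=f$ for $t\geq t_*$, where $|n|\leq1/2$ and $|\del_tn|\leq BR^{-2}\mu^{-1-\delta}$. Then
$$
\|[v]_0(t)\|\leq C(B)\Big(\|[v]_0(t_*)\|+\int_{t_*}^t\|f\|\,dt'\Big).
$$
\end{proposition}

\begin{proof}
Let $q(r-t)=2B\int_{-\infty}^{(r-t)/R^2}(1+|\lambda|)^{-1-\delta}d\lambda$, so that $0\leq q\leq4B/\delta$. The multiplier $2e^q\del_tv$ gives
\begin{multline}\label{eq:ghost}
\del_t\Big(e^q\big(|\del v|^2+(1+n)v^2\big)\Big)-2\dv\big(e^q\del_tv\,\nabla v\big)\\
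+e^qq'\Big|\nabla v+\frac xr\del_tv\Big|^2+e^q\big(q'(1+n)-\del_tn\big)v^2=2e^qf\,\del_tv .
\end{multline}
The last two terms on the left are nonnegative. Integrating finishes the proof.
\end{proof}

\subsection{Sobolev-type inequalities}

Both inequalities below use only one time slice.

\begin{lemma}\label{lem:sobW}
For $k\leq N-5$,
$$
W_k\lesssim R^{-2}\sigma^{-1/2}\mu^{-9/16}\Big(Y_{k+2}+\big\|R\sigma|E|_{k+2}\big\|_{L^\infty}^2\Big).
$$
\end{lemma}

\begin{proof}
Fix a point $x_0$, with corresponding values $r_0,\sigma_0,\mu_0$, and let $\varrho=R\mu_0/2$. We choose a region $U$ as follows.
\begin{itemize}
\item If $\sigma_0\leq4\mu_0$, then $U$ is the disc $|x-x_0|\leq\varrho$, with coordinates $(x-x_0)/\varrho$.
\item If $\sigma_0>4\mu_0$, then $r_0\geq R^2(\sigma_0-\mu_0)/2\geq3R^2\sigma_0/8\geq3\varrho$. Here $U$ is the annulus $|r-r_0|\leq\varrho$, with coordinates $((r-r_0)/\varrho,\arg x)$.
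\end{itemize}
In both cases $U$ has area $\gtrsim R^2\sigma_0\mu_0$, and $\mu\simeq\mu_0$, $\sigma\simeq\sigma_0$ on $U$.

We take norms on $U$ in these coordinates, which range over a fixed domain. Let $\lambda$ be $R^{-2}(\sigma_0\mu_0)^{-1/2}$ times the bracket in the statement. Then $\|W_{k+2}\|_{L^2}\lesssim\lambda\mu_0^{-1/4}$. By \eqref{eq:hess}, the coordinate gradient of $W_j$ is $O(W_{j+1}+\lambda)$ for $j\leq k+1$. The Gagliardo-Nirenberg inequalities give
\begin{align*}
\|W_{k+1}\|_{L^4}&\lesssim\|W_{k+1}\|_{L^2}^{1/2}\|W_{k+1}\|_{H^1}^{1/2}\lesssim\lambda\mu_0^{-1/8},\\
\|W_k\|_{L^\infty}&\lesssim\|W_k\|_{L^4}^{1/2}\|W_k\|_{W^{1,4}}^{1/2}\lesssim\lambda\mu_0^{-1/16}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:sobE}
Let $\Xi=X_N+R\|\sigma|F|_{N-1}\|$. Then $R\sigma|E|_{N-3}\lesssim\Xi$ everywhere, and
\begin{equation}\label{eq:ext}
|E|_{N-3}\lesssim R^{1/2}r^{-3/2}\,\Xi\qquad\text{for }r\geq r_1:=\max(t,3R).
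\end{equation}
\end{lemma}

\begin{proof}
The Sobolev inequality at scale $R$ gives $|E|_{N-3}\lesssim\Xi/R$, which suffices when $\sigma\leq7$. If $\sigma>7$, then either $r\geq\max(t,3R^2)$, or $r\leq t$ and $t\geq3R^2$. In the first case the claim follows from \eqref{eq:ext}.

\emph{Proof of \eqref{eq:ext}.} The Sobolev inequality on circles and integration in $r$ give
$$
|f(x)|\lesssim(rR)^{-1/2}\big\||f|_2\big\|_{L^2(|x'|\geq r)} .
$$
Let $v$ be a component of $Z^IE$, with $|I|\leq N-3$. We apply this inequality to the right side of \eqref{eq:oder}. Since $R\sigma\geq r/R$, we obtain
$$
|v-\alpha\,\del_r^2v|\lesssim R^{1/2}r^{-3/2}\Xi\quad(r\geq r_1),\qquad\alpha=1-t^2/r^2\in[0,1].
$$
At $r=r_1$ the same bound holds for $|v|$ itself, because there $\alpha=0$ or $r_1=3R$. Also $v\to0$ as $r\to\infty$, and $(1-\alpha\del_r^2)r^{-3/2}\geq r^{-3/2}/2$ for $r\geq3$. So for large $C$ the functions $CR^{1/2}r^{-3/2}\Xi\pm v$ have no negative minimum on any half-line $r\geq r_1$. This proves \eqref{eq:ext}.

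\emph{The region $r\leq t$, $t\geq3R^2$.} Let $\ell=t/R$. Then $1\leq\ell\leq t$, and $\ell\simeq R\sigma$ in this region. For $k\leq N-1$ set
$$
\rho_k=\sum_{|I|\leq k}\Big(|Z^IE|^2+(1-r^2/t^2)|\del_tZ^IE|^2\Big),\qquad\bar\rho_k(r)=\int_0^{2\pi}\rho_k\,d\theta .
$$
Write $\del_a=t^{-1}L_a-t^{-1}x_a\del_t$, and use \eqref{eq:odet} to estimate $\del_t\rho_k$. This gives
\begin{equation}\label{eq:rho}
|\nabla\rho_k|\lesssim\ell^{-1}[E]_{k+1}^2+(r/t)\,[E]_k|F|_k .
\end{equation}
By averaging, there is $r_*\in[t/2,t]$ with $\bar\rho_{N-1}(r_*)\lesssim\Xi^2/t^2$. Integrating from $r_*$, we get
$$
\int_0^{t/2}\bar\rho_{N-1}\,dr\lesssim\Xi^2/t+\int_{r\leq t}|\nabla\rho_{N-1}|\,dx\lesssim\Xi^2/\ell .
$$
For $r\leq t/2$ we have $[E]_{N-1}^2\lesssim\rho_{N-1}+\ell^{-2}|E|_N^2$. Moreover $\int r^{-1}|E|_N^2\,dx\lesssim X_N^2$, because $\int r^{-1}f^2\,dx\lesssim\|f\|\|\nabla f\|$. The region $r\geq t/2$ contributes $O(\Xi^2/t)$ to the next integral, so
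$$
\int_{r\leq t}r^{-1}[E]_{N-1}^2\,dx\lesssim\Xi^2/\ell .
$$
Now use \eqref{eq:rho} with $k=N-2$:
$$
\sup_{r\leq t}\bar\rho_{N-2}\lesssim\Xi^2/t^2+\int_{r\leq t}r^{-1}|\nabla\rho_{N-2}|\,dx\lesssim\Xi^2/\ell^2 .
$$
The Sobolev inequality on circles gives $|E|_{N-3}\lesssim\Xi/\ell$.
\end{proof}

\section{Bootstrap argument}\label{sec:BA}

\subsection{The bootstrap assumption and its consequences}

Let $\|p\|_{\Xcal^N}\leq K$ and $A\geq1$. We assume that the solution exists on $[0,T]$ and that
\begin{equation}\label{eq:BA}
\Acal(t)\leq A\tau^\delta\qquad(0\leq t\leq T).
\end{equation}
Neither $A$ nor $K$ is small. In this subsection and the next, implicit constants may depend on $A,K,N$, but not on $R$ or $T$. Thus
$$
X_{N-4}\lesssim\tau^\delta,\qquad|E|_{N-3}\lesssim R^{-1}\sigma^{-1}\tau^\delta,\qquad\big\||E|_{N-3}\big\|_*\lesssim R^{-1}\tau^{-3/4+\delta}.
$$
The Leibniz rule gives, for $k\leq N$,
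\begin{equation}\label{eq:leib}
|F|_k\lesssim|n|_{N-6}|E|_k+|n|'_k|E|_5 .
\end{equation}

\begin{lemma}\label{lem:n}
Under \eqref{eq:BA} we have $Y_{N-4}\lesssim1$ and $Y_N(t)\lesssim1+\sup_{[0,t]}X_N$. Moreover,
\begin{equation}\label{eq:npt}
|\Delta h|+|n|'_{N-6}\lesssim R^{-2}\sigma^{-1/2+2\delta}\mu^{-9/16}.
\end{equation}
\end{lemma}

\begin{proof}
Lemmas \ref{lem:free} and \ref{lem:sobW} give $|n|_{N-6}\lesssim R^{-2}\sigma^{-1/2+2\delta}(1+Y_{N-4})$. Let $k\in\{N-4,N\}$ and put $P_k=(1+Y_{N-4})X_k+1+Y_k$. By \eqref{eq:leib} and Lemma \ref{lem:free},
$$
\big\||F|_k\big\|\lesssim R^{-2}\tau^{-1/2+2\delta}P_k,\qquad
\big\||F|_5\big\|_*\lesssim R^{-3}\tau^{-5/4+3\delta}(1+Y_{N-4}).
$$

For $|I|\leq k$, the source $-\Box Z^Ih$ is a sum of products $fg$. Here $f$ and $g$ are components of $Z^{I_1}E$ and $Z^{I_2}E$, with $|I_1|+|I_2|\leq k$ and $|I_2|\leq|I_1|$. We apply Proposition \ref{prop:wave} to each product. Since $|I_2|+3\leq N/2+3\leq N-3$, we always have $\|\del^{\leq3}g\|_*\lesssim R^{-1}\tau^{-3/4+\delta}$. For the last term of that proposition there are two cases.
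\begin{itemize}
\item If $|I_1|\leq N-4$, we use $\|\del^{\leq1}f\|_*\lesssim R^{-1}\tau^{-3/4+\delta}$ and $\|\del^{\leq2}F_2\|\lesssim\||F|_k\|$.
\item If $|I_1|\geq N-3$, then $|I_2|\leq3$. We use $\|\del^{\leq1}f\|\lesssim X_k$ and $\|\del^{\leq2}F_2\|_*\lesssim\||F|_5\|_*$.
\end{itemize}
The remaining second derivative is $\del_t^2Z^Ih=\Delta Z^Ih+Z^I|E|^2$. Together with \eqref{eq:init}, this gives
$$
Y_k(t)\lesssim1+\tau^{-3/4+\delta}X_k(t)+\int_0^t\tau^{-5/4+3\delta}P_k\,\frac{dt'}{R^2}.
$$

Note that $dt'/R^2=d\tau$. For $k=N-4$ we have $P_k\lesssim\tau^\delta(1+Y_{N-4})$, so Gronwall's inequality gives $Y_{N-4}\lesssim1$. Then $P_N\lesssim1+X_N+Y_N$, and Gronwall's inequality gives the bound for $Y_N$. Finally, \eqref{eq:npt} follows from Lemmas \ref{lem:free} and \ref{lem:sobW}.
\end{proof}

\subsection{Refined estimates}

We now remove the loss $\tau^\delta$ in \eqref{eq:BA}, at the price of a larger constant.

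\begin{proposition}\label{prop:refine}
There is $B=B(A,K,N)$ such that \eqref{eq:BA} implies, on $[0,T]$,
$$
X_N+Y_N+\Acal+R^2\big\|\sigma|F|_{N-1}\big\|\leq B,\qquad
|n|\leq\frac B{R^2(\sigma\mu)^{1/2}},\qquad|E|_{N-6}\leq\frac{B\mu}{R\sigma^2}.
$$
In particular, \eqref{eq:decay} and \eqref{eq:energy} hold on $[0,T]$ with $C=C(A,K,N)$.
\end{proposition}

\begin{proof}
By \eqref{eq:npt} and Lemma \ref{lem:free}, $|n|_{N-6}\lesssim R^{-2}\tau^{-1/4}\leq(1+t)^{-1/4}$. So there is a time $t_*$, independent of $R$, after which $|n|_{N-6}$ is below a small constant depending only on $N$. On $[0,t_*]$ we use the ordinary energy inequality, with $\||F|_N\|\lesssim1+X_N+Y_N$. By Lemma \ref{lem:n} and Gronwall's inequality, $X_N+Y_N\lesssim1$ there.

Put $G=|n|'_N|E|_5$. We claim that
\begin{equation}\label{eq:cone}
|E|_{N-6}\lesssim(\mu/\sigma)|E|_{N-4},\qquad|E|_{N-1}\lesssim(\mu/\sigma)[E]_N+G .
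\end{equation}
For $t\leq t_*$ this is trivial, since $\sigma\lesssim\mu$. For $t\geq t_*$ we use \eqref{eq:extra}, with $|F|_{N-6}\lesssim|n|_{N-6}|E|_{N-6}$ for the first bound and \eqref{eq:leib} for the second. The terms containing $|n|_{N-6}$ are absorbed on the left.

The first bound gives $|E|_5\lesssim R^{-1}\mu\sigma^{-2+\delta}\leq R^{-1}\mu^{1/4}\sigma^{-1-\delta}$. Therefore
\begin{equation}\label{eq:G}
\|\sigma^{1+\delta}G\|\lesssim R^{-2}(1+Y_N).
\end{equation}

For $|I|\leq N$, write
$$
-\Box Z^IE+(1+n)Z^IE=f_I,\qquad|f_I|\lesssim|n|'_{N-6}|E|_{N-1}+G .
$$
Since $1/16-2\delta>\delta$, estimate \eqref{eq:npt} gives
$$
(\mu/\sigma)\big(|\Delta h|+|n|'_{N-6}\big)\lesssim R^{-2}\sigma^{-1-\delta},\qquad|\del_tn|\lesssim R^{-2}\mu^{-1-\delta}.
$$
By the first of these bounds, \eqref{eq:cone} and \eqref{eq:G},
\begin{equation}\label{eq:fI}
\|f_I\|\lesssim R^{-2}\tau^{-1-\delta}(1+X_N+Y_N).
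\end{equation}
By the second, Proposition \ref{prop:ghost} applies for $t\geq t_*$. With Lemma \ref{lem:n} it yields
$$
X_N(t)\lesssim1+\int_{t_*}^t\tau^{-1-\delta}\Big(1+\sup_{[0,t']}X_N\Big)\frac{dt'}{R^2}.
$$
Hence $X_N+Y_N\lesssim1$ on $[0,T]$.

Including the free wave, we have $(\mu/\sigma)|n|_{N-6}\lesssim R^{-2}\sigma^{-1}$. So \eqref{eq:leib}, \eqref{eq:cone} and \eqref{eq:G} give $\|\sigma|F|_{N-1}\|\lesssim R^{-2}$. Lemma \ref{lem:sobE} then gives $\Acal\lesssim1$. The remaining bounds follow from Lemmas \ref{lem:free} and \ref{lem:sobW} and from \eqref{eq:cone}.
\end{proof}

Proposition \ref{prop:refine} improves \eqref{eq:BA} as soon as $A\tau^\delta>B$. It remains to treat a bounded range of $z=t/R^2$, and we do this by compactness.

\subsection{The Schr\"odinger limit}

Let $\Zcal^I$ be the product obtained from $Z^I$ by replacing the fields \eqref{eq:Z}, in order, with
$$
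-i,\quad\del_{y_1},\quad\del_{y_2},\quad\Omega,\quad J_1,\quad J_2,\qquad\text{where }J_a=z\del_{y_a}-iy_a .
$$
The next lemma is standard for scalar equations (see \cite{Cazenave}). We recall the proof, which also applies to vector-valued $u$.

\begin{lemma}\label{lem:NLS}
Let $p\in\Xcal^N$. If $\|u(0)\|<\|Q\|$, then $u$ scatters. If $u$ scatters, then
$$
A_u:=\sup_{z\geq0}\sum_{|I|\leq N-3}\Big(\|\Zcal^Iu\|+(1+z)\|\Zcal^Iu\|_{L^\infty}\Big)<\infty .
$$
\end{lemma}

\begin{proof}
The quantities $\|u\|$, $\|\nabla u\|^2-\frac12\|u\|_{L^4}^4$ and $\|Ju\|^2-\frac{z^2}2\|u\|_{L^4}^4$ are conserved. Weinstein's inequality \cite{Weinstein}, applied to $|u|$, reads
$$
\tfrac12\|u\|_{L^4}^4\leq\|Q\|^{-2}\|u\|^2\,\big\|\nabla|u|\big\|^2 .
$$
Also $|\nabla|u||\leq\min(|\nabla u|,|Ju|/z)$. If $\|u(0)\|<\|Q\|$, it follows that $\|\nabla u\|$ and $\|Ju\|$ stay bounded. So $u$ is global and $\|u\|_{L^4}^4\lesssim\la z\ra^{-2}$.

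Each $\Zcal$ commutes with $2i\del_z+\Delta$, and
$$
|\Zcal^I(|u|^2u)|\lesssim\sum_{|I_1|+|I_2|+|I_3|\leq|I|}|\Zcal^{I_1}u||\Zcal^{I_2}u||\Zcal^{I_3}u| .
$$
If $u$ scatters, split $[0,\infty)$ into finitely many intervals on which its $L^4_{z,y}$ norm is small. The Strichartz inequality and induction on $|I|$ give $\Zcal^Iu\in L^\infty_zL^2_y\cap L^4_{z,y}$ for $|I|\leq N-1$. To conclude, use $(1+z)\|f\|_{L^\infty}\lesssim\|f\|_{H^2}+\|J^2f\|$.
\end{proof}

For a solution of \eqref{eq:KGZ} and $|I|\leq N-3$, define the following functions of $(z,y)$:
$$
u^I=\frac R{\sqrt2}\,e^{it}Z^I(E+i\del_tE).
$$
They satisfy $R|Z^IE|\leq\sqrt2|u^I|$.

\begin{lemma}\label{lem:limit}
Let $R_j\to\infty$, $\|p_j\|_{\Xcal^N}\leq K$ and $p_j\rightharpoonup p$ weakly in $\Xcal^N$. Suppose that the corresponding solutions satisfy \eqref{eq:BA} on $[0,T_j]$ with the same $A$, and that $z_j=T_j/R_j^2\to z_*<\infty$. Extend $u_j^I$ to be constant in $z\geq z_j$.

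Then $(u_j^I)_j$ is relatively compact in $C([0,z_*+1];H^2)$. If $z_*>0$, the solution $u$ of \eqref{eq:NLS} exists on $[0,z_*]$, and $u_j^I\to\Zcal^Iu$ in $C([0,z_*];H^2)$.
\end{lemma}

\begin{proof}
We drop the index $j$ from $R,E,n$, and use Proposition \ref{prop:refine} throughout.

\emph{Compactness.} The bound on $X_N$ shows that $u_j^I$ is bounded in $H^3_y$. We have
$$
(i+\del_t)(E+i\del_tE)=i(\Delta E+F),\qquad[\del_t,R^{-1}L_a]=R^{-2}(R\del_a),
$$
and $\del_t$ commutes with the other fields. Since $\|Z^I\Delta E\|+\|Z^IF\|\lesssim R^{-2}$, the derivative $\del_zu_j^I$ is bounded in $L^2_y$.

Next let $v=Z^{I'}E$ with $|I'|\leq N-2$, and write $v=(1-\Delta)^{-1}(Z^{I'}F-\del_t^2v)$. From $y_a\del_t=R^{-1}L_a-zR\del_a$ we get $|y||\del_t^2v|\lesssim[E]_{N-1}$. Also $|y|\leq R\sigma$, so $\|yZ^{I'}F\|\lesssim1$. The operator $(1-\Delta)^{-1}$ is bounded on $L^2(\la x/R\ra^2dx)$, uniformly in $R$. Hence $\la y\ra u_j^I$ is bounded in $L^2_y$. The Arzel\`a-Ascoli theorem and interpolation give compactness.

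\emph{Identification of the limit.} Let $z_*>0$, and write $u_j$ for $u_j^I$ with $|I|=0$. The functions $\nu_j=R^2n$ are uniformly bounded. Along a subsequence, $u_j\to u$ in $C([0,z_*];H^2)$ and $\nu_j\rightharpoonup\nu$ weakly-$*$. The equations \eqref{eq:KGZ} become
\begin{align}
2i\del_zu_j&=(-\Delta_y+\nu_j)(u_j+e^{2it}\overline{u_j}),\label{eq:lim1}\\
R^{-2}\del_z^2\nu_j&=\Delta_y\big(\nu_j+|u_j|^2+\re(e^{-2it}u_j\cdot u_j)\big),\label{eq:lim2}
\end{align}
with $t=R^2z$. Testing \eqref{eq:lim2} against $R^{-2}e^{2it}\varphi$, where $\varphi\in C_c^\infty((0,z_*)\times\RR^2)$, shows that $e^{2it}\nu_j\rightharpoonup0$. Testing it against $\varphi$ and using the Riemann-Lebesgue lemma shows that $\Delta_y(\nu+|u|^2)=0$.

Now $R^2\Delta_xh$ is bounded in $L^\infty_zL^2_y$, while $|R^2n_L|\lesssim\la Rz\ra^{-1/2}$ by Lemma \ref{lem:free}. So $\nu\in L^\infty_zL^2_y$, which forces $\nu=-|u|^2$. Passing to the limit in \eqref{eq:lim1} gives \eqref{eq:NLS}. Its $H^2$ solution is unique, so the whole sequence converges.

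Finally, in the variables $(z,y)$, the operator $e^{it}Ze^{-it}$ equals $\Zcal$ plus one of $0$, $R^{-2}\del_z$, $R^{-2}y_a\del_z$. Hence $u_j^I\to\Zcal^Iu$ in distributions, and then in $C([0,z_*];H^2)$ by compactness.
\end{proof}

\subsection{Closing the bootstrap}

\begin{proposition}\label{prop:close}
Let $\|p_j\|_{\Xcal^N}\leq K$, $p_j\rightharpoonup p$ weakly in $\Xcal^N$, and $R_j\to R_\infty\in[1,\infty]$. Assume one of the following:
\begin{itemize}
\item[(a)] $R_\infty<\infty$, and the solution with profile $p$ and scale $R_\infty$ is dispersive;
\item[(b)] $R_\infty=\infty$, and the solution of \eqref{eq:NLS} scatters.
\end{itemize}
Then for large $j$ the solutions with profile $p_j$ and scale $R_j$ are global, and $\sup_t\Acal_j$ is bounded independently of $j$.
\end{proposition}

\begin{proof}
We shall fix $A>\sup_j\Acal_j(0)$, depending only on $K$ and on the limiting solution. If \eqref{eq:BA} holds during the whole lifespan of the $j$-th solution, then by Proposition \ref{prop:refine} that solution is global and $\Acal_j\leq B$.

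Suppose this fails along a subsequence. Let $T_j$ be the first time at which $\Acal_j=A\tau^\delta$. Proposition \ref{prop:refine} gives $A\tau(T_j)^\delta\leq B$, so we may assume that $z_j=T_j/R_j^2\to z_*<\infty$. We will show that
\begin{equation}\label{eq:A0}
\limsup_j\Acal_j(T_j)\leq A_0,
\end{equation}
with $A_0$ independent of $A$. Choosing $A>A_0$ then contradicts $\Acal_j(T_j)\geq A$.

In case (a), the data converge strongly in $\Xcal^{N-1}$, because the embedding $\Xcal^N\subset\Xcal^{N-1}$ is compact. The quantity $\Acal(t)$ is a continuous function of $t$, $R$ and the Cauchy data at time $t$ in $\Xcal^{N-1}$. So continuous dependence gives \eqref{eq:A0}, with $A_0$ the supremum of $\Acal$ for the limiting solution.

In case (b), estimate \eqref{eq:ext} gives $R\sigma|E|_{N-3}\lesssim BR^{-3/2}\to0$ on $r\geq\max(t,3R^2)$. Elsewhere $\sigma\leq4\tau$. Therefore
$$
\Acal_j(T_j)\leq6\sum_{|I|\leq N-3}\Big(\|u_j^I(z_j)\|_{L^2_y}+(1+z_j)\|u_j^I(z_j)\|_{L^\infty}\Big)+o(1).
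$$
If $z_*>0$, Lemmas \ref{lem:NLS} and \ref{lem:limit} bound the limit by $6A_u$. If $z_*=0$, then $u_j^I(z_j)-u_j^I(0)\to0$ in $H^2$, and \eqref{eq:init} bounds the limit by a constant depending only on $K$. This proves \eqref{eq:A0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Proposition \ref{prop:refine}, it suffices to find $\eps$ and $A$ such that all the solutions in question are global with $\Acal\leq A$. If this is impossible, there are pairs $(p_j,R_j)$ satisfying the hypotheses with $\eps=1/j$, whose solutions either are not global or have $\sup_t\Acal_j\geq j$. Pass to a subsequence with $p_j\rightharpoonup p$ and $R_j\to R_\infty\in[1,\infty]$.

If $R_\infty<\infty$, then $e_0=e_1=0$. The limiting solution has $E=0$, so it is dispersive. If $R_\infty=\infty$, then $\|u(0)\|^2\leq M/2<\|Q\|^2$, so $u$ scatters by Lemma \ref{lem:NLS}. Both cases contradict Proposition \ref{prop:close}.
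\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Part (ii) is Proposition \ref{prop:close}(a) with $R_j=1$.

For (i), suppose first that $u$ scatters. Proposition \ref{prop:close}(b) applies to every sequence $R_j\to\infty$, which gives the uniform bound on $\Acal$. Proposition \ref{prop:refine} then gives \eqref{eq:decay} and \eqref{eq:energy}.

Conversely, assume the uniform bound. Lemma \ref{lem:limit} applies for every $z_*>0$, so $u$ is global. Since $|u_j|\lesssim(1+z)^{-1}$, the same is true of $u$. With conservation of $\|u\|$ this gives $u\in L^4_{z,y}$. Finally, $u_j\to u$ uniformly on bounded $z$-intervals, and both functions are uniformly small for large $z$. This proves the stated convergence.
\end{proof}

\section{Asymptotic behavior}\label{sec:as}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Here $R=1$, and constants may depend on the solution. Proposition \ref{prop:refine} holds for all times.

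\emph{Step 1: a bound for $h$.} For $r\geq\max(t,3)$, estimates \eqref{eq:ext} and $|n|_3\lesssim r^{-1/2}$ show that the right side of \eqref{eq:oder} is $O(r^{-2})$ when $v=Z^IE$, $|I|\leq3$. The comparison argument of Lemma \ref{lem:sobE}, with the barrier $r^{-2}$, gives $|E|_3\lesssim r^{-2}$ there. Since also $|E|_3\lesssim\mu\sigma^{-2}$, we have everywhere
\begin{equation}\label{eq:src}
|\Box Z^Ih|\lesssim\sigma^{-4}+\sigma^{-4}(t-r)_+^2\qquad(|I|\leq3).
\end{equation}

Fix $(t,x)$ with $d=t-r\geq1$. We claim that
\begin{equation}\label{eq:h}
|h|_3(t,x)\lesssim(d/t)^{1/2}.
\end{equation}
The data of $Z^Ih$ contribute $O(t^{-1/2})$, by \eqref{eq:poisson}. In Duhamel's formula, let $(t',x')$ be the variable of integration, and put $\varrho=|x-x'|$ and $\zeta=t-t'-\varrho\geq0$. The kernel is $O((t-t')^{-1/2}\zeta^{-1/2})$.

Let $\lambda\geq t'$. The circle of radius $\varrho$ about $x$ meets the disc $|x'|\leq\lambda$ in an arc of length
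$$
O\big(\min(t-t',\lambda)\big)=O\big(\lambda\,t^{-1/2}(t-t')^{1/2}\big).
$$
Consider a subset of this disc on which $\zeta$ ranges in an interval of length $l$. The integral of the kernel over it is then $O(t^{-1/2}\lambda\,l^{1/2})$, and one can always take $l\leq2\lambda$.

For the first term of \eqref{eq:src}, decompose into dyadic regions $\sigma\simeq\lambda\gtrsim\la t'\ra$. Its contribution is $O(t^{-1/2}\int\la t'\ra^{-5/2}dt')=O(t^{-1/2})$. For the second term we have $|x'|\leq t'$, and the triangle inequality gives $\zeta+(t'-|x'|)\leq d$. Its contribution is therefore bounded by a constant times
$$
t^{-1/2}\int_0^t\la t'\ra^{-3}\min(d,t')^{5/2}\,dt'\lesssim(d/t)^{1/2}.
$$
This proves \eqref{eq:h}.

\emph{Step 2: the ion density.} Let $S=t\del_t+r\del_r$ and $\Delta_H=L_1^2+L_2^2-\Omega^2$. We have the identity
\begin{equation}\label{eq:cas}
S^2+S=\Delta_H-s^2\Box .
\end{equation}
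By \eqref{eq:src} and \eqref{eq:h}, both $Z^Ih$ and $(S^2+S)Z^Ih$ are $O((d/t)^{1/2})$ for $|I|\leq1$. The ratio $d/t$ is constant along the segment $(e^\lambda t,e^\lambda x)$, $0\leq\lambda\leq1$, on which $S=d/d\lambda$. Interpolating along this segment gives the same bound for $SZ^Ih$ and $S^2Z^Ih$. The standard inequality
$$
(t-r)^2|\del\del h|\lesssim\sum_{k+|I|\leq2}|S^kZ^Ih|
$$
now yields $|\Delta h|\lesssim t^{-1/2}d^{-3/2}$. Applying \eqref{eq:poisson} to $n_L=\del_t\mathsf Wn_0+\mathsf Wn_1$ completes the proof of \eqref{eq:asn}.

\emph{Step 3: the electric field.} Along a ray on which $x/t$ is constant, regard $w=tE$ as a function of $s$. By \eqref{eq:cas},
$$
w''+(1+n)w=s^{-2}\,t\Delta_HE=O(s^{-2}).
$$
For $d\geq1$ we have $|w|\lesssim d/t$, so \eqref{eq:asn} gives $|n-\kappa/s||w|\lesssim t^{-3/2}d^{-1/2}\lesssim s^{-2}$. Thus
$$
w''+(1+\kappa/s)w=O(s^{-2}),
$$
uniformly in the ray. On $s\geq1$, the homogeneous equation has two solutions of the form $e^{\pm i(s+\frac\kappa2\log s)}+O(s^{-1})$. Variation of constants from $s=\infty$ gives \eqref{eq:asE}. The function $a$ is bounded because $w$ is bounded.

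\emph{Step 4: energies on hyperboloids.} For $Z^IE$, integrate \eqref{eq:ghost} over the part of $\{t\geq t_*\}$ below $\Hcal_{\bar s}$, and use \eqref{eq:fI}. For $t\leq t_*$ use the ordinary energy identity.

For $Z^In$ with $|I|\leq N-1$, we have $\|\del Z^In\|\lesssim1$ on time slices, and $|\Box Z^In|\lesssim|E|_{N-6}[E]_N$. In the region between $\{t=\bar s-2\}$ and $\Hcal_{\bar s}$ we have $t-r\leq\bar s^2/(t+2)$. By Proposition \ref{prop:refine} and \eqref{eq:ext}, it follows that $|E|_{N-6}\lesssim\tau^{-3/2}+\bar s^2\tau^{-3}$ there. The integral of this bound over $t\geq\bar s-2$ is $O(1)$, so the energy identity in that region finishes the proof.
\end{proof}

\section*{Appendix: Proof of Proposition \ref{prop:sharp}}

We identify the target $\RR^2$ of $E$ with $\CC$.

\subsection*{The mass threshold}

For $R\geq1$ and $\beta=(1-R^{-2})^{1/2}$, the well-known standing waves
$$
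E=R^{-1}e^{i\beta t}Q(x/R),\qquad n=-|E|^2
$$
solve \eqref{eq:KGZ} and do not decay. Their profiles $(Q,i\beta Q,-Q^2,0)$ are bounded in $\Xcal^N$. Their mass is $(2-R^{-2})\|Q\|^2$, and their amplitude is $O(R^{-1})$. So Theorem \ref{thm:1} fails for $M=2\|Q\|^2$.

\subsection*{Fast wave packets}

Consider $C_c^\infty$ data with $n_1=\Delta\phi_0$ and $\phi_0\in C_c^\infty$. Put $\phi=\phi_0+\int_0^t(n+|E|^2)\,dt'$, so that $\del_tn=\Delta\phi$. Direct differentiation shows that the following are conserved:
\begin{gather*}
H=\int|\del E|^2+(1+n)|E|^2+\tfrac12n^2+\tfrac12|\nabla\phi|^2\,dx,\\
P=\int2\re(\overline{\del_tE}\,\del_1E)+n\,\del_1\phi\,dx,\qquad
\mathcal C=\int2\re(\overline{\del_tE}\,iE)\,dx .
\end{gather*}
Let $c^2+\beta^2=1$, with $1/2\leq c<1$ and $\beta>0$. Completing squares in $\mathcal S=H+cP-\beta\mathcal C$ gives
\begin{align*}
\mathcal S=\int\Big(&|\del_tE+c\del_1E-i\beta E|^2+|\beta\del_1E+icE|^2+|\del_2E|^2\\
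&+\tfrac12(n+c\del_1\phi)^2+\tfrac12\beta^2(\del_1\phi)^2+\tfrac12(\del_2\phi)^2+n|E|^2\Big)\,dx .
\end{align*}
Since $(n+c\del_1\phi)^2+\beta^2(\del_1\phi)^2\geq\beta^2n^2$, we have $\mathcal S\geq-\|E(t)\|_{L^4}^4/(2\beta^2)$ at all times. A dispersive solution has $\|E(t)\|_{L^4}\to0$, and hence $\mathcal S\geq0$.

Choose real $f,\psi\in C_c^\infty$ with $\int f^2\del_1\psi>0$. After multiplying both by a large constant, we have
$$
\mathcal S_0:=\int|\nabla f|^2+\tfrac12|\nabla\psi|^2-cf^2\del_1\psi\,dy<0\qquad\text{for all }c\geq1/2 .
$$
For $\lambda\geq1$, put $y=(x_1/(\beta\lambda),x_2/\lambda)$ and
$$
E_0=\frac\beta\lambda e^{-icx_1/\beta}f(y),\qquad E_1=i\beta E_0-c\del_1E_0,\qquad
\phi_0=\frac\beta\lambda\psi(y),\qquad n_0=-c\del_1\phi_0 .
$$
Then $\mathcal S=\beta^3\lambda^{-2}\mathcal S_0<0$, so the solution is not dispersive. On the other hand, $|E_0|+|E_1|\lesssim\lambda^{-1}$, and the support has area $O(\beta\lambda^2)$. So the mass is $O(\beta)$. Taking $\beta$ small and $\lambda$ large gives \eqref{eq:hyp} for any prescribed $M,\eps>0$. \qed

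\end{document}
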